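\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Que}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\nrm}[1]{\|#1\|_{L^p(\R^d)}}

\begin{document}

\title[Exponential convergence to Doob's constant]{Exponential convergence to Doob's constant for maximal functions associated with radial densities}
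\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciccone and Wr\'obel proved that the $L^p(\R^d)$ norms of the maximal functions of radial log-concave densities, and of the spherical maximal function, have a common limit as $d\to\infty$. The limit is now known to be $p/(p-1)$, and the known error term is a small negative power of $d$. We prove that the error is exponentially small in $d$, for every $p\in(1,\infty)$. For spherical means we also prove an exponential lower bound, so this type of decay is optimal.

We further show that the maximal function of every symmetric convex body in dimension $d\ge2$ has norm strictly larger than $p/(p-1)$. For cubes the excess does not tend to zero.

The upper bound uses no comparison with the heat semigroup. It follows the moment proof of Doob's inequality, with averages over random ultrametric simplices in place of a martingale.
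\end{abstract}

\maketitle

\section{Introduction}

A probability density $K$ on $\R^d$ gives rise to the averages and the maximal function
\[
\mK_tf(x)=\int_{\R^d}f(x-ty)K(y)\dd y,\qquad \mK_*f(x)=\sup_{t>0}|\mK_tf(x)|.
\]
We write $\mG_*$ if $K$ is the standard Gaussian density. We write $\mB_*$, $\mQ_*$ and $\mK^G_*$ if $K$ is uniform on the Euclidean unit ball, on a centered cube and on a symmetric convex body $G$, respectively. The normalized surface measure of the unit sphere, in place of $K(y)\dd y$, gives the spherical means $\mS_t$ and their maximal function $\mS_*$. Operator norms on $L^p(\R^d)$ are denoted by $\nrm{\mK_*}$, and $p'=p/(p-1)$.

Ciccone and Wr\'obel \cite[Theorem 1.1]{CW} showed that, for $p\in(1,\infty)$ and radial log-concave $K$, the norms $\nrm{\mK_*}$ and $\nrm{\mG_*}$ differ by at most $C_pd^{-\alpha_p}$ and tend to a limit $\lambda(p)\in[\frac25p',p']$. Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel \cite{CHMNW} then proved that $\nrm{\mG_*}=p'$ in every dimension. Together these results give $\lambda(p)=p'$ and
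\begin{equation}\label{eq:known}
\nrm{\mK_*}\le p'+C_pd^{-\alpha_p}.
\end{equation}
The exponents obtained in \cite[Remark 1.10]{CW} are smaller than $1/16$. Our main result replaces the power by an exponential.

\begin{thm}\label{thm:main}
For every $p\in(1,\infty)$ there are $C_p,c_p>0$ such that, for all $d\ge1$ and all radial log-concave probability densities $K$ on $\R^d$,
\begin{equation}\label{eq:main}
p'\le\nrm{\mK_*}\le p'+C_pe^{-c_pd}.
\end{equation}
If $d>p'$, then \eqref{eq:main} holds for every radial probability density.
\end{thm}

The bound \eqref{eq:known} comes from an estimate for the maximal function of the difference between $K$ and a Gaussian. For the ball that maximal function has norm at least $c/d$, see Section \ref{sec:remarks}. Hence no refinement of that estimate can give \eqref{eq:main}.

We deduce the upper bound in Theorem \ref{thm:main} from the case of spherical means. Here exponential decay is the true behavior. Recall that $\mS_*$ is bounded on $L^p(\R^d)$ exactly when $d>p'$.

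\begin{thm}\label{thm:sphere}
For every $p\in(1,\infty)$ there are $C_p,c_p>0$ such that, for all $d>p'$,
\[
\frac{4^{-d}}{p-1}\le\nrm{\mS_*}-p'\le C_pe^{-c_pd}.
\]
\end{thm}

Our last theorem concerns kernels that need not be radial.

\begin{thm}\label{thm:lower}
Let $p\in(1,\infty)$. Every probability density $K$ on $\R^d$ satisfies $\nrm{\mK_*}\ge p'$. There is an absolute constant $c>0$ such that, for all $d\ge2$ and all symmetric convex bodies $G\subset\R^d$,
\begin{equation}\label{eq:bodies}
\nrm{\mK^G_*}\ge p'+\frac{(c/d)^d}{p-1},\qquad\qquad \nrm{\mQ_*}\ge p'+\frac1{250(p-1)}.
\end{equation}
\end{thm}

Theorems \ref{thm:main} and \ref{thm:lower} immediately sharpen the asymptotic extremality of the ball proved in \cite[Theorem 1.4]{CW}. In high dimensions they also decide the comparison between balls and cubes, which was left open there.

\begin{corollary}
Let $p\in(1,\infty)$. Then $\nrm{\mB_*}\le\nrm{\mK_*}+C_pe^{-c_pd}$ for every probability density $K$ on $\R^d$. Moreover, $\nrm{\mB_*}<\nrm{\mQ_*}$ once $d$ is large enough in terms of $p$.
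\end{corollary}

\subsection{Historical context and motivation}
The spherical maximal theorem is due to Stein \cite{St76} and, in the plane, to Bourgain \cite{Bo86}. The method of rotations \cite{SS} makes the bound independent of the dimension:
\begin{equation}\label{eq:stein}
\sup_{d>p'}\nrm{\mS_*}<\infty,\qquad 1<p<\infty.
\end{equation}
We use \eqref{eq:stein} only to control error terms. For the heat semigroup, Rota's dilation \cite{Ro} and Doob's inequality give the explicit bound $\nrm{\mG_*}\le p'$, see \cite[Chapter IV]{St70}.

Exact norms of centered maximal operators were found only recently. Madrid \cite{Ma} proved that $\|\mB_*\|_{L^p(\R)}=p'$ by realizing finite martingales on widely separated scales. The paper \cite{CHMNW} obtains the value $p'$ for a large class of semigroups. It also shows that $\nrm{\mB_*}\ge p'$, with strict inequality for $d\ge2$ \cite[Corollary 1.2 and Proposition 1.5]{CHMNW}. The bound $\nrm{\mK_*}\ge p'$ in Theorem \ref{thm:lower} rests on the same mechanism as these works. What \eqref{eq:bodies} adds is an explicit gap, valid for all bodies. We have not compared our argument with the appendix of \cite{CHMNW}, and we claim no priority for the lower bound in the case of the ball. As far as we know, \eqref{eq:known} and its spherical analogue \cite[Theorem 1.3]{CW} were the best upper bounds for large $d$.

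\subsection{Structure of the paper and our methods}
Let $\E_t$ be the conditional expectations of a filtration, let $w_t\ge0$, and put $A=\sum_t\E_tw_t$ and $W=\sum_tw_t$. The dual form of Doob's inequality, $\|A\|_q\le q\|W\|_q$, follows from
\begin{equation}\label{eq:garsia}
\E A^q\le q\,\E WA^{q-1}
\end{equation}
and H\"older's inequality, see Garsia \cite{Ga}. For spherical means we have no filtration. We construct instead functions $M_0,\dots,M_q$ that imitate the moments of $A$. They satisfy a version of \eqref{eq:garsia}, and they form a log-convex sequence up to an exponentially small error. These two properties suffice.

The functions $M_n$ are averages over the random simplices of Section \ref{sec:simplex}. In Section \ref{sec:model} we prove the two properties and deduce an almost sharp inequality for a discrete model of $\mS_*$. Section \ref{sec:upper} passes from the model to $\mS_*$. The lower bounds are proved in Section \ref{sec:lower}, and Section \ref{sec:remarks} describes what remains open. Log-convexity depends on a positivity property of Gegenbauer polynomials of degree at most $cd$, which is proved in the Appendix.

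Several ideas are borrowed. The simplices are rigid versions of the Brownian trees that appear when one takes moments in Rota's dilation. Fixing some points and expanding in spherical harmonics of their orthogonal complement is a device from the theory of spherical codes \cite{BV,Mu}. Treating a linear functional on polynomials as an expectation is standard in sum-of-squares arguments. The polynomial $U$ in Section \ref{sec:model} is a dual counterpart of Burkholder's function for Doob's inequality \cite{Bu}.

\subsection{Notation}
\begin{enumerate}
\item We write $X\lesssim Y$ for $X\le CY$. Constants may depend on the exponents $p,q$ and, in the Appendix, on $\kappa$. They never depend on the dimension.
\item The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dd x$.
\item For real symmetric kernels, $k\succeq k'$ means that $k-k'$ is positive semidefinite. Products and functions of kernels are taken pointwise. By Schur's product theorem, products of positive semidefinite kernels are positive semidefinite.
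\item Let $\mathbb S$ be the unit sphere of an $n$-dimensional Euclidean space, with normalized measure. We denote by $F^\ell$ the projection of $F\in L^2(\mathbb S)$ onto the spherical harmonics of degree $\ell$, and by $P_\ell$ the corresponding Gegenbauer polynomial with $P_\ell(1)=1$. Then $|P_\ell|\le1$ on $[-1,1]$. If $(\omega,\omega')$ is a rotation invariant random pair in $\mathbb S$ with $\langle\omega,\omega'\rangle=r$, the Funk--Hecke formula gives, for real $F_1,F_2$,
\begin{equation}\label{eq:FH}
\E F_1(\omega)F_2(\omega')=\sum_{\ell\ge0}P_\ell(r)\langle F_1^\ell,F_2^\ell\rangle.
\end{equation}
\end{enumerate}

\section{Random ultrametric simplices}\label{sec:simplex}

Fix an integer $q\ge2$ and a Euclidean space $V$ of dimension $m\ge2q+8$. Given $n\le q$ and $a_1,\dots,a_n\ge0$, consider the tuples $(y_1,\dots,y_n)\in V^n$ with
\begin{equation}\label{eq:gram}
|y_i|^2=a_i,\qquad |y_i-y_k|^2=\max(a_i,a_k)\quad(i\ne k).
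\end{equation}
The second condition says that $\langle y_i,y_k\rangle=\frac12\min(a_i,a_k)$. Let $B$ be a standard Brownian motion, let $\gamma_i$ be independent standard Gaussians independent of $B$, and put $Z_i=B_{a_i}+\sqrt{a_i}\gamma_i$. The required Gram matrix is the covariance matrix of $(Z_i/\sqrt2)_i$, so such tuples exist. They form one orbit of $O(V)$. We denote the invariant probability measure on this orbit by $\Sigma_V(a_1,\dots,a_n)$. Two properties are immediate from \eqref{eq:gram}.
\begin{enumerate}
\item[(S1)] Permuting or deleting some of the $y_i$ corresponds to permuting or deleting the same $a_i$.
\item[(S2)] If $a_1=\min_ia_i$, then $(y_2-y_1,\dots,y_n-y_1)$ has law $\Sigma_V(a_2,\dots,a_n)$.
\end{enumerate}
We also need the law of two vertices given the others.

\begin{lemma}\label{lem:cond}
There is $c_0\in(0,1/8]$, depending only on $q$, with the following property. Let $0\le k\le q-2$ and $a_1,\dots,a_k\ge0$, and fix $y_1,\dots,y_k$ satisfying \eqref{eq:gram}. Let $\mathbb S$ be the unit sphere of $\{y_1,\dots,y_k\}^\perp\subset V$, with Gegenbauer polynomials $P_\ell$. There are vectors $\bar y(s)$ and numbers $r(s)$, $\rho(s,t)$ such that, for all $s,t>0$, the conditional law of $(y_{k+1},y_{k+2})$ under $\Sigma_V(a_1,\dots,a_k,s,t)$ is that of
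\[
\big(\bar y(s)+r(s)\omega,\ \bar y(t)+r(t)\omega'\big),
\]
where $(\omega,\omega')$ is a rotation invariant pair in $\mathbb S$ with $\langle\omega,\omega'\rangle=\rho(s,t)$. Moreover:
\begin{enumerate}
\item[(i)] if $\ell\le c_0m$, then $P_\ell(\rho)\succeq0$ on every interval $[b,be^{c_0m}]$, $b>0$;
\item[(ii)] if $\ell>c_0m$, then $|P_\ell(\rho)|\le3e^{-c_0m/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may discard the indices with $a_i=0$. The projection $\bar y(s)$ of $y_{k+1}$ onto the span of $y_1,\dots,y_k$ is determined by the inner products $\frac12\min(a_i,s)$, and likewise for $y_{k+2}$. The orthogonal components have a rotation invariant joint law, and their Gram matrix is a Schur complement. By the Gaussian representation above,
\[
2r(s)^2=s+\Gamma(s,s),\qquad 2r(s)r(t)\rho(s,t)=\Gamma(s,t),
\]
where $\Gamma$ is the covariance of $B$ conditioned on $Z_1,\dots,Z_k$. In particular $\Gamma(s,s)\le s$.

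To compute $\Gamma$, write $D_t=B_t-\E[B_t\mid Z_1,\dots,Z_k]=B_t-\sum_i\lambda_iZ_i$. Then $\Gamma(s,t)=\E B_sD_t$ and $0=\E Z_iD_t=\Gamma(a_i,t)-a_i\lambda_i$. Hence
\[
\Gamma(s,t)=\min(s,t)-\sum_ia_i^{-1}\Gamma(a_i,t)\min(s,a_i).
\]
Thus $g=\Gamma(\cdot,t)$ is bounded, vanishes at $0$, and solves $-g''+\sum_ia_i^{-1}g(a_i)\delta_{a_i}=\delta_t$ on $(0,\infty)$. Let $\varphi$ solve the homogeneous equation with $\varphi(0)=0$ and $\varphi'(0)=1$. It is convex and piecewise linear, and each $a_i$ at most doubles its slope. So $1\le\varphi'\le2^k$. Since $\varphi$ is unbounded, the conditions on $g$ determine it uniquely, and we get
\[
\Gamma(s,t)=\varphi(s)\varphi(t)H(\max(s,t)),\qquad H(t)=\int_t^\infty\varphi^{-2},\qquad 4^{-k}\le tH(t)\le1.
\]
Consequently
\[
\rho(s,t)=\alpha(s)\alpha(t)e^{-|u(s)-u(t)|},\qquad u=-\tfrac12\log H,\qquad \alpha(s)^2=\frac{\Gamma(s,s)}{s+\Gamma(s,s)}.
\]
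The bounds on $\varphi'$ and $H$ show that $u$ is a bi-Lipschitz function of $\log s$. They also show that $\Gamma(s,s)/s\in[4^{-k},1]$ is a Lipschitz function of $\log s$. All constants depend only on $q$. Hence $\alpha$ is bounded below and is a Lipschitz function of $u$, and $0\le\rho\le1/2$. The sphere $\mathbb S$ lies in a space of dimension at least $m/2$. Now (i) follows from Lemma \ref{lem:psd}, and (ii) from \eqref{eq:decay}.
\end{proof}

\section{An almost sharp inequality for a discrete model}\label{sec:model}

Fix $p\in(1,\infty)$ and an integer $q\ge2$ with $q'<p$. In this section and the next, $d$ is large in terms of $p$ and $q$. Put
\[
m=\lfloor d/2\rfloor,\qquad R=\lfloor e^{c_0m/20}\rfloor\ge4,\qquad\varepsilon=R^{-1/4}.
\]
Lemma \ref{lem:cond} (i) covers a limited range of scales. We therefore divide the scales into blocks and let consecutive blocks act in orthogonal subspaces. Choose orthogonal $m$-dimensional subspaces $V_0,V_1\subset\R^d$ and set $V_j=V_{j\bmod2}$. Fix a positive integer $J$. No constant will depend on it. The set of squared radii is
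\[
T=\bigcup_{|j|\le J}T_j,\qquad T_j=\{R^j+iR^{j-1}:i=0,1,\dots,R^2-R-1\}\subset[R^j,R^{j+1}).
\]
For $t\in T_j$ put $j(t)=j$ and
\[
a_j(t)=t-R^j,\qquad a_{j-1}(t)=R^j,\qquad a_i(t)=0\quad\text{for }i\ne j-1,j.
\]
Then $\sum_ja_j(t)=t$. The function $a_j$ vanishes outside $T_j\cup T_{j+1}$ and is nondecreasing on this set. Its nonzero values lie in $[R^{j-1},R^{j+1}]$.

Given $t_1,\dots,t_n\in T$ with $n\le q$, take the following independent random objects:
\begin{itemize}
\item for $-J-1\le j\le J$, a tuple $(y_1^j,\dots,y_n^j)$ with law $\Sigma_{V_j}(a_j(t_1),\dots,a_j(t_n))$;
\item for $|j|\le J$ and $0\le i\le n$, a vector $\zeta_i^j\in\R^d$ with density proportional to $e^{-|x|/h_j}$, where $h_j=\varepsilon R^{j/2}$.
\end{itemize}
Define
\begin{equation}\label{eq:Y}
Y_i=\sum_jy_i^j+\sum_{-J\le j\le j(t_i)}(\zeta_i^j-\zeta_0^j),\qquad1\le i\le n.
\end{equation}
The first sum has length exactly $\sqrt{t_i}$. The second is a small smoothing term. By (S1), the law of $Y_i$ depends only on $t_i$, and it is symmetric. Thus
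\[
\mT_tf(x)=\E f(x+Y_1),\qquad t_1=t,
\]
defines a self-adjoint averaging operator. The goal of this section is the following estimate.

\begin{proposition}\label{prop:model}
There are $C,c>0$, depending only on $p$ and $q$, such that
\[
\big\|\max_{t\in T}|\mT_tf|\big\|_p\le(p'+C\varepsilon^c)\|f\|_p.
\]
\end{proposition}

Let $w_t$, $t\in T$, be nonnegative, bounded, integrable Borel functions, and let $W=\sum_tw_t$. Put $M_0=1$ and
\[
M_n(x)=\sum_{t_1,\dots,t_n\in T}\E\prod_{i=1}^nw_{t_i}(x+Y_i),\qquad1\le n\le q.
\]
In particular $M_1=\sum_t\mT_tw_t$. Each $\mT_t$ is the composition of a spherical mean along $V_0$, a spherical mean along $V_1$ (radius zero is allowed) and a radial average in $\R^d$. By \eqref{eq:stein}, the operator $\max_t|\mT_tf|$ is bounded on $L^{q'}$ uniformly in $d$ and $J$. Duality gives the crude bound
\begin{equation}\label{eq:crude}
\|M_1\|_q\lesssim\|W\|_q.
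\end{equation}
The next lemma is our version of \eqref{eq:garsia}.

\begin{lemma}\label{lem:root}
For $1\le n\le q$ we have $\int M_n\le ne^{2q\varepsilon}\int WM_{n-1}$.
\end{lemma}

\begin{proof}
By symmetry and the substitution $x\mapsto x-Y_1$,
\begin{equation}\label{eq:root}
\int M_n\le n\sum_{t_1\le t_2,\dots,t_n}\int w_{t_1}(x)\,\E\prod_{i=2}^nw_{t_i}(x+Y_i-Y_1)\dd x.
\end{equation}
Fix a tuple in which $t_1$ is smallest. For $i\ge2$ put
\[
e_i=\sum_{j\le j(t_i)-2}y_1^j,\qquad Y_i'=Y_i-Y_1+e_i.
\]
We claim that $(Y_i')_{i\ge2}$ has the same law as $(Y_i)_{i\ge2}$. By independence, we may check this separately for each $j$ in each of the two sums in \eqref{eq:Y}.

In the second sum, subtracting $Y_1$ replaces $\zeta_0^j$ by $\zeta_1^j$ if $j\le j(t_1)$, and has no effect otherwise. In the first sum there is no effect unless $t_1\in T_j\cup T_{j+1}$, so assume this. If $j(t_i)\ge j+2$, the $j$-th terms of $Y_i$ and $Y_i'$ both vanish. For the other indices $i$ we have $a_j(t_i)\ge a_j(t_1)$, and the $j$-th term of $Y_i'$ is $y_i^j-y_1^j$. So (S1) and (S2) prove the claim.

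The vector $e_i$ has at most two nonzero summands, and $|y_1^j|^2\le R^{j+1}$. Hence
\[
|e_i|\le2R^{(j(t_i)-1)/2}=2\varepsilon h_{j(t_i)}.
\]
The variable $\zeta_i^{j(t_i)}$ occurs only in $Y_i'$, and a shift by $e_i$ changes its density by a factor of at most $e^{2\varepsilon}$. Integrating in these variables first, we obtain
\[
\E\prod_{i=2}^nw_{t_i}(x+Y_i'-e_i)\le e^{2q\varepsilon}\,\E\prod_{i=2}^nw_{t_i}(x+Y_i).
\]
Insert this in \eqref{eq:root} and drop the restriction on $t_1$.
\end{proof}

The second property is approximate log-convexity.

\begin{lemma}\label{lem:convex}
Suppose that $W\le N$ everywhere. Then, for $0\le k\le q-2$, $x\in\R^d$ and $b\in\R$,
\[
M_{k+2}(x)-2bM_{k+1}(x)+b^2M_k(x)\ge-\varepsilon NM_{k+1}(x).
\]
\end{lemma}

\begin{proof}
Fix $t_1,\dots,t_k$ and condition on the $\sigma$-field $\mathcal F$ generated by all $y_i^j$ and $\zeta_i^j$ with $i\le k$, including the $\zeta_0^j$. By (S1), the law of these variables does not depend on $s=t_{k+1}$ or $t=t_{k+2}$. For each $j$, Lemma \ref{lem:cond} provides a sphere $\mathbb S_j\subset V_j$ and a kernel $\rho_j$. Write $P_{j,\ell}$ for the Gegenbauer polynomials of $\mathbb S_j$.

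After integration in the variables $\zeta_{k+1}^j$, the quantity $w_s(x+Y_{k+1})$ becomes a function $F_s$ on $\prod_j\mathbb S_j$. It satisfies $0\le F_s\le N$ and depends only on the coordinates $j$ with $a_j(s)>0$. Expand $F_s=\sum_\bl F_s^\bl$ in products of spherical harmonics of degrees $\bl=(\ell_j)$. Then $F_s^\bl=0$ unless $s$ lies in
\[
T(\bl)=\{s\in T:a_j(s)>0\text{ whenever }\ell_j>0\}.
\]
Applying \eqref{eq:FH} in each coordinate, we find
\begin{align*}
\Theta&:=\sum_{s,t\in T}\E\big[w_s(x+Y_{k+1})w_t(x+Y_{k+2})\mid\mathcal F\big]\\
&=\sum_\bl\ \sum_{s,t\in T(\bl)}\langle F_s^\bl,F_t^\bl\rangle\prod_{j:\,\ell_j>0}P_{j,\ell_j}\big(\rho_j(a_j(s),a_j(t))\big).
\end{align*}
The term $\bl=0$ equals $\theta^2$, where $\theta=\sum_s\int F_s=\sum_s\E[w_s(x+Y_{k+1})\mid\mathcal F]$.

If all $\ell_j\le c_0m$, the inner sum is nonnegative. This follows from Lemma \ref{lem:cond} (i), which applies because $R^2\le e^{c_0m}$, and from Schur's product theorem. If some $\ell_j>c_0m$, then $T(\bl)\subset T_j\cup T_{j+1}$ has at most $2R^2$ elements. By Lemma \ref{lem:cond} (ii), the inner sum is then at least
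\[
-6R^2e^{-c_0m/4}\sum_s\|F_s^\bl\|_2^2\ge-\varepsilon\sum_s\|F_s^\bl\|_2^2.
\]
Since $\sum_s\|F_s\|_2^2\le N\theta$, we conclude that
\[
\Theta\ge\theta^2-\varepsilon N\theta\ge2b\theta-b^2-\varepsilon N\theta.
\]
Multiply by $\prod_{i\le k}w_{t_i}(x+Y_i)$, take expectations, and sum over $t_1,\dots,t_k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}
We may assume that $0\le f\in C_c^\infty(\R^d)$. Put $v=\max(f,\max_t\mT_tf)$, a bounded integrable function. Let $N>1$ and
\[
\Phi(v,f)=q'\int_1^v\lambda^{q'-2}(\lambda-f)\dd\lambda=v^{q'}-1-qf(v^{q'-1}-1).
\]
We first prove that
\begin{equation}\label{eq:level}
\int_{\{v>1\}}\Phi(v,f)\le C\varepsilon N^q|\{v>1\}|+C\Big(\int_{\{v>N\}}v^{q'}\Big)^{1/q'}\Big(\int_{\{v>1\}}v^{q'}\Big)^{1/q}.
\end{equation}
On the set $E=\{1<v\le N\}$ define
\[
a=v^{q'-1},\qquad W=\frac{a(v-f)}{(q-1)v},
\]
and put $W=0$ elsewhere. On $E$ we have $a^{q-1}=v$ and $0\le(q-1)W\le a\le N$. If $W(x)>0$, then $v(x)=\mT_tf(x)$ for some $t$. Set $w_t(x)=W(x)$ for the least such $t$, and $w_t(x)=0$ in all other cases. Self-adjointness gives
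\begin{equation}\label{eq:dual}
\int fM_1=\int Wv.
\end{equation}
By Lemma \ref{lem:root} and induction,
\begin{equation}\label{eq:size}
\int M_n+\int WM_{n-1}\lesssim N^n|E|,\qquad1\le n\le q.
\end{equation}

For each $x$, let $\mathbb L$ be the linear functional on polynomials in $z$ of degree at most $q$ given by $\mathbb L[z^n]=M_n(x)$. Put $U(Z)=Z^q-qW(x)Z^{q-1}$ and
\[
D(x)=\mathbb L[U(1+z)]-1=\sum_{n=1}^q\binom qn\big(M_n-nWM_{n-1}\big)(x).
\]
Lemma \ref{lem:root} and \eqref{eq:size} give
\begin{equation}\label{eq:Dupper}
\int D\le C\varepsilon N^q|E|.
\end{equation}

Next we bound $D$ from below. Outside $E$ we have $D\ge qM_1$. Thus $D\ge qfM_1$ on $\{v\le1\}$, and $D\ge0$ on $\{v>N\}$. On $E$, our choice of $W$ gives $U(a)=v^{q'}-qWv$ and $U'(a)=qf$. Moreover,
\begin{gather*}
U(Z)=U(a)+U'(a)(Z-a)+(Z-a)^2Q(Z),\\
Q(Z)=Z^{q-2}+\sum_{i=1}^{q-2}\big((i+1)a-iqW\big)a^{i-1}Z^{q-2-i}.
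\end{gather*}
All coefficients of $Q$ are nonnegative, because $(q-1)W\le a$. So the coefficient of $z^k$ in $Q(1+z)$ lies in $[0,CN^{q-2-k}]$. Lemma \ref{lem:convex} with $b=a-1$ states that $\mathbb L[(1+z-a)^2z^k]\ge-\varepsilon NM_{k+1}$. Therefore, on $E$,
\[
D\ge\Phi(v,f)+q(fM_1-Wv)-C\varepsilon\sum_{k=0}^{q-2}N^{q-1-k}M_{k+1}.
\]
We integrate the three lower bounds and use \eqref{eq:dual}, \eqref{eq:size} and \eqref{eq:Dupper}. The result is
\[
\int_E\Phi(v,f)\le C\varepsilon N^q|E|+q\int_{\{v>N\}}fM_1.
\]
Estimate the last integral by H\"older's inequality and \eqref{eq:crude}, using $f\le v$ and $W^q\le v^{q'}\one_E$. Since $\Phi(v,f)\le v^{q'}$ on $\{v>N\}$, this proves \eqref{eq:level}.

Now apply \eqref{eq:level} to $f/y$, multiply by $y^{p-1}$, and integrate over $y>0$. Fubini's theorem applies because $p>q'$ and $|\Phi(v,f)|\lesssim v^{q'}$ for $v\ge1$. On the left we use
\[
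\int_0^v\Phi(v/y,f/y)\,y^{p-1}\dd y=\frac{q'}{p(p-q')}\big(v^p-p'fv^{p-1}\big),
\]
and on the right we use H\"older's inequality in $y$. This gives
\[
\int v^p-p'\int fv^{p-1}\le C\big(\varepsilon N^q+N^{-(p-q')/q'}\big)\int v^p.
\]
Take $N=\varepsilon^{-1/(2q)}$. One more application of H\"older's inequality gives $(1-C\varepsilon^c)\|v\|_p\le p'\|f\|_p$. As $d$ is large, the proposition follows. \qed

\section{From the model to spheres -- Upper bounds in Theorems \ref{thm:main} and \ref{thm:sphere}}\label{sec:upper}

Let $\mZ_j$ be convolution with the law of $\sum_{-J\le i\le j}(\zeta_1^i-\zeta_0^i)$, which is radial. The first sum in \eqref{eq:Y} has length $\sqrt t$. Hence the average of the conjugates of $\mT_t$ by all rotations of $\R^d$ is $\mS_{\sqrt t}\mZ_{j(t)}$. Proposition \ref{prop:model} and Minkowski's inequality give
\begin{equation}\label{eq:rot}
\big\|\max_{t\in T}|\mS_{\sqrt t}\mZ_{j(t)}f|\big\|_p\le(p'+C\varepsilon^c)\|f\|_p.
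\end{equation}
For $r^2\in[R^{-J},R^{J+1})$, let $t(r)$ be the largest element of $T$ not exceeding $r^2$. Then $1\le r^2/t(r)\le1+1/R$. With $r$ in this range, put
\[
\mD f=\sup_r\big|\mS_rf-\mS_{\sqrt{t(r)}}\mZ_{j(t(r))}f\big|.
\]

\begin{lemma}\label{lem:compare}
We have $\|\mD f\|_2\lesssim d^4\varepsilon^{1/2}\|f\|_2$.
\end{lemma}

\begin{proof}
We may take $f\in C_c^\infty(\R^d)$. The multiplier of $\mS_r$ is $\mu(r|\xi|)$, where
\[
\mu(u)=\int_{-1}^1\cos(2\pi us)\psi(s)\dd s,\qquad\psi(s)=b_d(1-s^2)^{(d-3)/2},\qquad b_d\lesssim\sqrt d.
\]
For $d\ge7$, both $\psi$ and $\psi'$ vanish at $\pm1$, and $\|\psi\|_{C^2}\lesssim d^3$. Integration by parts gives
\begin{equation}\label{eq:mu}
|\mu(u)|\lesssim d^3\min(1,u^{-1}),\qquad|u\mu'(u)|\lesssim d^3\min(u,u^{-1}).
\end{equation}
Put $f_j=f-\mZ_jf$. The fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\[
(\mD f)^2\lesssim\frac1R\int_0^\infty|r\partial_r\mS_rf|^2\frac{\dd r}r+\sum_{|j|\le J}\int_{R^{j/2}}^\infty\big(|\mS_rf_j|^2+|r\partial_r\mS_rf_j|^2\big)\frac{\dd r}r.
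\]
Write $u_j=R^{j/2}|\xi|$. Since $\E|\zeta_1^i|=dh_i$, we have $|\widehat{f_j}(\xi)|\lesssim d\min(1,\varepsilon u_j)|\widehat f(\xi)|$. By Plancherel's theorem and \eqref{eq:mu},
\[
\|\mD f\|_2^2\lesssim d^8\int\Big(\frac1R+\sum_j\frac{\min(1,\varepsilon u_j)^2}{u_j}\Big)|\widehat f(\xi)|^2\dd\xi.
\]
The sum equals $\varepsilon\sum_j\min(\varepsilon u_j,(\varepsilon u_j)^{-1})\lesssim\varepsilon$, and $1/R\le\varepsilon$.
\end{proof}

A radial average is a mixture of spherical means, so $\mD f\le2\mS_*|f|$. By \eqref{eq:stein}, the sublinear operator $\mD$ is bounded on $L^{q'}$ and on $L^\infty$, uniformly in $d$ and $J$. Marcinkiewicz interpolation with Lemma \ref{lem:compare} gives
\[
\|\mD f\|_p\lesssim(d^4\varepsilon^{1/2})^\vartheta\|f\|_p
\]
for some $\vartheta=\vartheta(p,q)>0$. Add this to \eqref{eq:rot} and let $J\to\infty$. Since $\varepsilon$ is exponentially small in $d$, we obtain the upper bound in Theorem \ref{thm:sphere} for large $d$. The finitely many remaining $d>p'$ are covered by increasing $C_p$.

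Every radial density satisfies $\mK_*f\le\mS_*|f|$, which gives the upper bound in \eqref{eq:main} for $d>p'$. A radial log-concave density is radially nonincreasing, so it also satisfies $\mK_*f\le\mB_*|f|$. The Hardy--Littlewood theorem then covers the finitely many $d\le p'$. \qed

\section{Lower bounds -- Proof of Theorem \ref{thm:lower}}\label{sec:lower}

All our lower bounds, including those in Theorems \ref{thm:main} and \ref{thm:sphere}, come from the next proposition. Its proof uses separation of frequencies as in Bourgain \cite{Bo83}, and the classical near-extremal martingale for Doob's inequality, which also appears in \cite{Ma}. The gain over $p'$ comes from using an average that lies between two consecutive conditional expectations.

\begin{proposition}\label{prop:lower}
Let $\nu$ be a probability measure on $\R^d$ with $\widehat\nu(\xi)\to0$ as $|\xi|\to\infty$, and let $\mM_tf(x)=\int f(x-ty)\dd\nu(y)$. Let $\Lambda$ be a lattice, and let $E\subset\R^d/\Lambda$ be a Borel set of normalized measure $\delta\in(0,1)$. Fix $\tau>0$ and let $\gamma$ be the mean of $\mM_\tau\one_E$ over $E$. Then
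\[
\nrm{\mM_*}\ge1+\frac{(1-\gamma)(1+\delta/2)}{p-1}.
\]
\end{proposition}

\begin{proof}
Assume that $C_*=\nrm{\mM_*}$ is finite, and let $X=\R^d/\Lambda$. For a function $F$ on $X^{\mathbb N}$, define $A_kF$ by applying $\mM_\tau$ in the variable $z_k$ and integrating out $z_{k+1},z_{k+2},\dots$. We claim that
\begin{equation}\label{eq:transfer}
\big\|\sup_k|A_kF|\big\|_{L^p(X^{\mathbb N})}\le C_*\|F\|_{L^p(X^{\mathbb N})}.
\end{equation}
It suffices to consider $k\le n$ and a trigonometric polynomial $F$ in $z_1,\dots,z_n$. By truncation to large balls, the maximal inequality over finitely many radii holds on $X$ with the same constant $C_*$. For a positive integer $N$, apply it to
\[
x\mapsto F(z_1+Nx,\dots,z_n+N^nx)
\]
with the radii $\tau N^{-k}$, and integrate in $z$. At the $k$-th radius, the character with frequencies $(\xi_1,\dots,\xi_n)$ is multiplied by $\widehat\nu(\tau\sum_iN^{i-k}\xi_i)$. As $N\to\infty$, this tends to $0$ if $\xi_i\ne0$ for some $i>k$, and to $\widehat\nu(\tau\xi_k)$ otherwise. The limit is the multiplier of $A_k$, which proves \eqref{eq:transfer}.

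Let $1<s<(1-\delta)^{-1/p}$. Define $F=s^{k-1}$ on $\Omega_k=\{z_1,\dots,z_{k-1}\notin E,\ z_k\in E\}$, $k\ge1$. Then $F\in L^p(X^{\mathbb N})$. Put
\[
b=s\int F=\frac{\delta}{s^{-1}-1+\delta},\qquad g=\mM_\tau\one_E.
\]
On $\Omega_k$ we have $A_kF=s^{k-1}\big(g(z_k)+(1-g(z_k))b\big)$. Jensen's inequality on each $\Omega_k$ and \eqref{eq:transfer} give $C_*\ge1+(1-\gamma)(b-1)$. Finally let $s\uparrow(1-\delta)^{-1/p}$. Since
\[
(1-\delta)^{1/p}\le1-\frac\delta p-\frac{\delta^2}{2pp'},
\]
the limit of $b$ is at least $p'(1+\frac\delta{2p})=1+\frac{1+\delta/2}{p-1}$.
\end{proof}

\subsection{General densities}
By the Riemann--Lebesgue lemma, the proposition applies to every probability density. For a fixed set $E$, Parseval's identity shows that $\gamma\to\delta$ as $\tau\to\infty$. Letting then $\delta\to0$ gives $\nrm{\mK_*}\ge p'$. This also completes the proof of Theorem \ref{thm:main}.

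\subsection{Convex bodies}
Let $G\subset\R^d$ be a symmetric convex body, $d\ge2$. The Minkowski--Hlawka theorem \cite{Hl} provides, for every $0<D<2\sum_{n\ge1}n^{-d}$, a lattice $\Lambda$ with
\begin{equation}\label{eq:MH}
\Lambda\cap G=\{0\},\qquad|G|=D\det\Lambda.
\end{equation}
By Schmidt's improvement \cite{Sch}, there are absolute constants $c_1,d_1>0$ such that all $D\le c_1d$ are allowed when $d\ge d_1$. Hence one absolute constant $D\in(2,3]$ works for all $d\ge2$ and all $G$.

Let $\varrho=c/d<1/2$, $E=\Lambda+\varrho G$ and $\tau=1-2\varrho$. The translates forming $E$ are disjoint, so $\delta=D\varrho^d$. If $x\in\varrho G$, then $x-\tau G$ meets $\lambda+\varrho G$ only when $\lambda\in G$. For $\lambda\in\Lambda$ this forces $\lambda=0$. Therefore $\gamma\le(\varrho/\tau)^d\le\varrho^d/(1-2c)$, and
\[
(1-\gamma)\Big(1+\frac\delta2\Big)-1\ge\varrho^d\Big(\frac D2-\frac{1+\delta/2}{1-2c}\Big)\ge c\varrho^d
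\]
if the absolute constant $c$ is small enough. This gives the first bound in \eqref{eq:bodies}, with $c^2$ in place of $c$.

For the cube $[-1,1]^d$, take $\Lambda=\mathbb Z^d$, $E=\Lambda+\big([-\frac1{10},\frac1{10}]^2\times\R^{d-2}\big)$ and $\tau=\frac45$. Then $\delta=\frac1{25}$ and $\gamma=\frac1{64}$. Since $\frac{63}{64}\cdot\frac{51}{50}>1+\frac1{250}$, the proof of Theorem \ref{thm:lower} is complete. \qed

\subsection{Spheres}
Apply \eqref{eq:MH} to the closed ball of radius $2$. Let $E$ be the union of the open balls of radius $1/2$ centered at the points of $\Lambda$. No two points of $E$ are at distance $1$, so $\gamma=0$ for $\tau=1$. Also $\delta=D4^{-d}\ge2\cdot4^{-d}$. The Fourier transform of the surface measure tends to zero at infinity for $d\ge2$. Hence Proposition \ref{prop:lower} gives the lower bound in Theorem \ref{thm:sphere}. \qed

\section{Concluding remarks -- operators versus norms}\label{sec:remarks}

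The norms in Theorem \ref{thm:main} approach the Gaussian norm much faster than the operators approach the Gaussian operator. At a frequency with $2\pi^2|\xi|^2=d$, the multiplier of $\mG_{1/\sqrt d}$ equals $e^{-1}$. That of $\mS_1$ equals
\[
\sum_{k\ge0}\frac{(-1)^k}{k!}\prod_{i=0}^{k-1}\Big(1+\frac{2i}d\Big)^{-1}=e^{-1}\Big(1-\frac1d\Big)+O(d^{-2}).
\]
So $\mS_1-\mG_{1/\sqrt d}$ has norm at least $c/d$ on every $L^p(\R^d)$ when $d$ is large. The multiplier of the ball in $\R^d$ has the same radial profile as that of the sphere in $\R^{d+2}$. Hence the same holds for $\mB_1-\mG_{1/\sqrt{d+2}}$.

We have not determined the best constant $c_p$ in Theorem \ref{thm:sphere}. For balls, our results place the excess over $p'$ between $(c/d)^d/(p-1)$ and $C_pe^{-c_pd}$, which leaves the following problem.

\begin{Que}
Fix $p\in(1,\infty)$. Is $\nrm{\mB_*}-p'\ge e^{-Cd}$ for some $C$ and all large $d$?
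\end{Que}

\appendix
\section{An auxiliary lemma for Gegenbauer polynomials}

Here $P_\ell$ is associated with the unit sphere of $\R^n$, $n\ge4$. We use two classical formulas, see \cite{Sz}. First, the monic polynomials satisfy $p_{i+1}(r)=rp_i(r)-b_ip_{i-1}(r)$ with
\[
b_i=\frac{i(i+n-3)}{(2i+n-2)(2i+n-4)}\le\frac in.
\]
The zeros $x_1,\dots,x_\ell$ of $P_\ell$ are the eigenvalues of the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{b_i}$, $i<\ell$. Hence
\begin{equation}\label{eq:zeros}
|x_i|\le2\sqrt{\ell/n}.
\end{equation}
Second, $P_\ell(r)=\E(r+i\sqrt{1-r^2}\,\omega_1)^\ell$, where $\omega$ is uniform on the unit sphere of $\R^{n-1}$. Splitting according to whether $|\omega_1|\le1/2$, and using the standard bound for spherical caps, we get
\begin{equation}\label{eq:decay}
|P_\ell(r)|\le(7/16)^{\ell/2}+2e^{-(n-1)/8},\qquad|r|\le1/2.
\end{equation}

The addition formula shows that $P_\ell(\rho)\succeq0$ when $\rho$ is the Gram kernel of unit vectors in $\R^n$. We need the same conclusion for certain kernels of infinite rank.

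\begin{lemma}\label{lem:psd}
For every $\kappa\ge1$ there is $c>0$ with the following property. Let $\alpha\colon\R\to[1/\kappa,1]$ be $\kappa$-Lipschitz, and let $\rho(u,v)=\alpha(u)\alpha(v)e^{-|u-v|}$. If $\ell\le cn$, then $P_\ell(\rho)\succeq0$ on every interval $I$ of length at most $cn$.
\end{lemma}

\begin{proof}
We may assume that $\ell\ge1$, so that $1+|I|\le2cn$. For a kernel $k$ and a finitely supported real measure $\nu$ on $I$, write $k[\nu]=\iint k\dd\nu\dd\nu$.

\emph{Step 1: powers of $\rho$.} By the Fourier transform, the quadratic forms of $e^{-|u-v|}$ and $e^{-2|u-v|}$ are both comparable to $\|\nu\|_{H^{-1}(\R)}^2$. Multiplication by $\alpha$ and by $1/\alpha$ is bounded on $H^1(\R)$, and hence on $H^{-1}(\R)$. So $\rho[\nu]$ and $\rho^2[\nu]$ are comparable to $\|\nu\|_{H^{-1}}^2$ as well. In particular $\rho^2\succeq\beta\rho$ for some $\beta=\beta(\kappa)\in(0,1]$. Schur's product theorem then gives
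\begin{equation}\label{eq:powers}
\rho^\ell\succeq\beta^\ell\rho.
\end{equation}

\emph{Step 2: functions of $\rho$.} We claim that, for $F\in C^2[0,1]$,
\begin{equation}\label{eq:calculus}
|F(\rho)[\nu]|\lesssim\big(\|F\|_{C^2}+(1+|I|)|F(0)|\big)\rho[\nu].
\end{equation}
Testing $\nu$ against a cutoff equal to $1$ on $I$ gives $\nu(I)^2\lesssim(1+|I|)\|\nu\|_{H^{-1}}^2$. This handles constants, so suppose that $F(0)=0$, and put $k=F(\rho)$. Then
\[
\partial_uk=\rho F'(\rho)\Big(\frac{\alpha'(u)}{\alpha(u)}-\operatorname{sgn}(u-v)\Big).
\]
Thus $k$, $\partial_uk$ and $\partial_vk$ are $O(\|F\|_{C^2}e^{-|u-v|})$. The distribution $\partial_u\partial_vk$ is a function with the same bound plus $2\rho F'(\rho)\delta_0(u-v)$. All four kernels define operators on $L^2(\R)$ of norm $O(\|F\|_{C^2})$. Mollify $\nu$ and write it as $g+g'$ with $\|g\|_2=\|\nu\|_{H^{-1}}$. Integration by parts now proves \eqref{eq:calculus}.

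\emph{Step 3: moving the zeros.} Put $\theta=\beta/12$. Fix a smooth function $\chi$ on $[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[\theta,1]$. Let
\[
P(r)=\prod_{i=1}^\ell(r-x_i),\qquad\widetilde P(r)=\prod_{i=1}^\ell\big(r-x_i\chi(r)\big).
\]
Then $P$ is a positive multiple of $P_\ell$, and $|x_i|\le2\sqrt c$ by \eqref{eq:zeros}. If $c$ is small in terms of $\kappa$, then \eqref{eq:calculus} gives $\rho-x_i\chi(\rho)\succeq\rho/2$. By Schur's product theorem and \eqref{eq:powers},
\begin{equation}\label{eq:mainterm}
\widetilde P(\rho)\succeq2^{-\ell}\rho^\ell\succeq(6\theta)^\ell\rho.
\end{equation}

The difference $F=P-\widetilde P$ vanishes on $[\theta,1]$. On $[0,\theta]$ we use the submultiplicative norm
\[
\sup|h|+\theta\sup|h'|+\tfrac12\theta^2\sup|h''|.
\]
The function $h(r)=r$ has norm $2\theta$. So, for small $c$, every factor of $P$ and of $\widetilde P$ has norm at most $3\theta$. Corresponding factors differ by $O(\sqrt c)$ in this norm. Replacing the factors one at a time, we obtain
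\[
\|F\|_{C^2}\lesssim\ell\sqrt c\,(3\theta)^{\ell-1}\lesssim\sqrt c\,(6\theta)^\ell.
\]
Finally, $F(0)=P(0)$. This vanishes if $\ell=1$. If $\ell\ge2$, then \eqref{eq:zeros} gives
\[
(1+|I|)|F(0)|\le2cn\cdot\frac{4\ell}n\,(3\theta)^{\ell-2}\lesssim c\,(6\theta)^\ell.
\]
By \eqref{eq:calculus}, we have $F(\rho)\succeq-C\sqrt c\,(6\theta)^\ell\rho$ on $I$, where $C$ depends only on $\kappa$. Together with \eqref{eq:mainterm}, this proves the lemma once $C\sqrt c\le1$.
\end{proof}

\end{document}
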